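# A short proof that orbit equivalence and von Neumann equivalence of actions of nonamenable groups are not Borel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella and Lupini proved that conjugacy, orbit equivalence and von Neumann equivalence of free weakly mixing actions of a nonamenable countable group are not Borel. They proved corresponding results for extensions of nonamenable equivalence relations and for unimodular locally compact groups. We give a short proof of all these statements. It does not use cocycle superrigidity, the Gaboriau–Lyons theorem, or the Epstein–Törnquist theorem on countable-to-one reductions.

## 1. Introduction

### The theorem

Probability spaces are standard, "pmp" means probability measure preserving, and invariant null sets are discarded freely.

Let $R$ be a countable pmp equivalence relation on $(X,\mu)$, with full group $[R]$ and von Neumann algebra $L(R)$. A (class-bijective) *extension* of $R$ is a countable pmp relation $S$ on a space $(Y,\nu)$, together with a measure-preserving map $\pi\colon Y\to X$ that sends each $S$-class bijectively onto an $R$-class. Elements of $[R]$ lift uniquely to $[S]$. An *isomorphism over $R$* is an isomorphism of extensions that commutes with the maps to $X$. Two ergodic relations are *(stably) von Neumann equivalent* if their von Neumann algebras are isomorphic (have isomorphic nonzero corners). For group actions one uses the crossed products.

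**Theorem A** (Gardella–Lupini [GL, Theorems A, B, D, E]). *On the standard atomless probability space, none of the following equivalence relations is Borel.*

1. *Isomorphism over $R$, isomorphism, stable isomorphism, von Neumann equivalence and stable von Neumann equivalence of the weakly mixing (or ergodic) extensions of a given ergodic nonamenable countable pmp relation $R$.*
2. *Conjugacy, orbit equivalence, stable orbit equivalence, von Neumann equivalence and stable von Neumann equivalence of the free weakly mixing (or ergodic) pmp actions of a given nonamenable countable group.*
3. *The five relations in (2), for the free ergodic pmp actions of a given nonamenable unimodular locally compact second countable group.*

We call an extension $Y$ *weakly mixing* if the fibre product $Y\times_XV$ is ergodic for every ergodic extension $V$ of $R$. This implies the forms of weak mixing used in [GL]. First, $Y$ and $Y\times_XY$ are ergodic. Second, when $X$ is atomless, $[R]$ and hence $[S]$ act ergodically on $Y\times Y$. Indeed, involutions of small support move one coordinate and fix the other, so an invariant function is $S\times S$-invariant.

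By a *Borel family* of extensions we mean extensions $S_f$ on a fixed product probability space $X\times\Omega$, with $\pi$ the projection, such that $\{(f,y,y'):y\,S_f\,y'\}$ is Borel. By Fubini's theorem, the matrix coefficients of the lift of any element of $[R]$ are then Borel functions of $f$. So $f\mapsto S_f$ is a Borel map into the Polish space of extensions used in [GL].

For $f,g\in\mathbb N^{\mathbb N}$, write $f\sim g$ if $f\circ\sigma=\sigma\circ g$ for some permutation $\sigma$ of $\mathbb N=\{0,1,\dots\}$. We deduce Theorem A from the following statement.

**Theorem B.** *Let $R$ be an ergodic nonamenable countable pmp equivalence relation. There is a Borel family $(S_f)_{f\in\mathbb N^{\mathbb N}}$ of weakly mixing extensions of $R$ such that:*

*(i) if $f\sim g$, then $S_f$ and $S_g$ are isomorphic over $R$;*

*(ii) if $\mathcal F\subseteq\mathbb N^{\mathbb N}$ is uncountable and the $S_f$, $f\in\mathcal F$, are pairwise stably von Neumann equivalent, then $f\sim g$ for some distinct $f,g\in\mathcal F$.*

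Isomorphism of countable abelian groups is Borel reducible to $\sim$, by (F5) below. Thus Theorem B also gives the main technical theorem of [GL], Theorem 5.6.

### Previous work

Foreman, Rudolph and Weiss [FRW] proved that conjugacy of ergodic $\mathbb Z$-actions is not Borel, and Foreman and Weiss [FW] extended this to indicable groups. Uncountably many orbit inequivalent actions were constructed by Gaboriau and Popa [GP] for nonabelian free groups, by Ioana [Io] for groups containing $\mathbb F_2$, and by Epstein [Ep] for all nonamenable groups. Bowen, Hoff and Ioana [BHI] extended this to equivalence relations and unimodular groups. Epstein and Törnquist [ET] proved non-Borelness for a class of groups that includes those with a nonabelian free normal subgroup.

The only proof of Theorem A that I know of is the one in [GL]. Besides coinduction and a separability argument, it rests on three substantial results:

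- Popa's cocycle superrigidity theorem, extended to triples of groups and used to compute relative cohomology groups;
- the Gaboriau–Lyons theorem [GaLy], in the version of [BHI] (for groups, see also the proofs of Thom [Th] and Kun [Ku]);
- the non-Borelness criterion of [ET], which is proved by Stern's absoluteness method.

### What is new

The contribution is a proof that needs none of these three results.

- **Cancellation replaces superrigidity (§2).** We attach to $f$ an explicit skew product $W_f$ over $\mathbb F_2\curvearrowright\mathbb T^2$. A Fourier series argument recovers $f$ from $W_f\times C\to\mathbb T^2$, for an *arbitrary* pmp $\mathbb F_2$-space $C$.
- **Counting cycles replaces Gaboriau–Lyons (§3).** Because $C$ is arbitrary, the measurable free subgroup need not act ergodically. One first-moment estimate, modelled on [Th], produces such a subgroup.
- **Fubini's theorem replaces absoluteness (§6).**

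We keep Epstein's coinduction [Ep] (§4) and the separability argument of Connes, Popa and Ioana [Co, Po, Io] (§5), and prove everything we need about them.

### Standard facts used

We use the Hewitt–Savage zero–one law, ergodic decomposition, and the following facts. Theorem A(3) also uses basic facts about cross sections, stated in §6.

**(F1)** *Kesten's criterion* (for relations, [BHI, Lemma 2.2]). If $R$ is ergodic and nonamenable and $c>0$, then the average of some finite list of elements of $[R]$ has norm less than $c$ on $L^2(R)$.

**(F2)** If $R$ has infinite classes, then $[R]$ contains an aperiodic element [Ke, §3]. If $R$ is also ergodic, then so is its Bernoulli extension, defined in §3 [BHI, Lemma 3.1].

**(F3)** *Relative property (T)* (Kazhdan, Margulis; see [BHV, §4.2] and [Bu]). Let $H=\mathbb Z^2\rtimes\Lambda$, with $\Lambda$ of finite index in $\mathrm{SL}_2(\mathbb Z)$. There are a finite set $F\subseteq H$ and $\delta>0$ with the following property. If a unitary representation of $H$ has a vector $\xi$ with $\|\gamma\xi-\xi\|<\delta\|\xi\|$ for all $\gamma\in F$, then it has a nonzero $\mathbb Z^2$-invariant vector.

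**(F4)** [FM] Let $S,S'$ be countable pmp relations on $Y,Y'$. If an isomorphism $L(S')\to L(S)$ maps $L^\infty(Y')$ onto $L^\infty(Y)$, then it acts on $L^\infty(Y')$ by $h\mapsto h\circ\theta$, where $\theta$ is a nonsingular isomorphism of $S$ onto $S'$.

**(F5)** [FS] Isomorphism of countably infinite rooted trees is not Borel. Isomorphism of any Borel class of countable structures is Borel reducible to it. (Passing to parent maps reduces it in turn to $\sim$.)

## 2. A code that survives products

Let $K=(\mathbb Z/2)^{\mathbb N}$, a compact ring under pointwise operations, and let $Z=K^{\mathbb N}$ with Haar measure. For $f\in\mathbb N^{\mathbb N}$, define measure-preserving homeomorphisms $T_n^f$ of $Z$ by their effect on $z=(z_0,z_1,\dots)$:

- $T_0^f$ is the identity;
- $T_1^f,T_2^f,T_3^f$ add to $z_0$ the element $z_1$, $z_1z_2$, $z_1\circ f$ respectively, and fix the other coordinates;
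- $T_{3+k}^f$ exchanges $z_0$ and $z_k$, for $k\ge1$.

By the Hewitt–Savage law, these maps generate an ergodic group.

**Lemma 1.** *There is $\theta\in\mathrm{Aut}(Z)$ with $\theta T_n^f=T_n^g\theta$ for all $n$ if and only if $f\sim g$.*

*Proof.* If $f\sigma=\sigma g$, apply $u\mapsto u\circ\sigma$ in every coordinate.

Conversely, such a $\theta$ commutes with all finitary permutations of the coordinates. So $\theta(z)_0$ is invariant under those that fix $0$. By Hewitt–Savage it is a function $\varphi(z_0)$, and therefore $\theta(z)=(\varphi(z_k))_k$. Since $\theta$ commutes with $T_1$, we have $\varphi(u+v)=\varphi(u)+\varphi(v)$ almost everywhere.

Each function $\chi(u)=(-1)^{\varphi(u)(i)}$ thus satisfies $\chi(u+v)=\chi(u)\chi(v)$ almost everywhere. Integrating in $u$ against a character not orthogonal to $\chi$ shows that $\chi$ equals that character almost everywhere. So we may take $\varphi$ continuous and additive. The same holds for $\theta^{-1}$, so $\varphi$ is bijective.

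Now $T_2$ and $T_3$ give
$$\varphi(uv)=\varphi(u)\varphi(v),\qquad \varphi(u\circ f)=\varphi(u)\circ g,$$
and by continuity these hold everywhere. A ring automorphism of $K$ permutes the minimal nonzero idempotents, which are the indicator functions of points. Hence $\varphi(u)=u\circ\sigma$ for a permutation $\sigma$. The second identity says that $f\sigma=\sigma g$. ∎

Let $\mathbb T=\mathbb R/\mathbb Z$. The automorphisms
$$a(s,t)=(s+2t,t),\qquad b(s,t)=(s,t+2s)$$
of $\mathbb T^2$ freely generate a subgroup $\Lambda\cong\mathbb F_2$ of finite index in $\mathrm{SL}_2(\mathbb Z)$, the Sanov subgroup. Fix a partition of $\mathbb T$ into Borel sets $J_0,J_1,\dots$ of positive measure. Let $W_f$ be the space $\mathbb T^2\times Z$ with the pmp action of $\Lambda$ given by
$$a(s,t,z)=(s+2t,\ t,\ T_n^fz)\quad\text{for }t\in J_n,\qquad b(s,t,z)=(s,\ t+2s,\ z).$$

**Lemma 2 (cancellation).** *Let $C$ and $C'$ be arbitrary pmp $\Lambda$-spaces.*

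*(a) Every $\Lambda$-invariant function in $L^\infty(W_f\times C)$ depends only on the $C$-coordinate.*

*(b) If some conjugacy $W_f\times C\to W_g\times C'$ preserves the $\mathbb T^2$-coordinate, then $f\sim g$.*

*Proof.* Let $\mathcal A$ be the algebra of those $h\in L^\infty(W_f\times C)$ for which $h\circ b=h$ on the whole space and $h\circ a=h$ on $\{t\in J_0\}$. We claim that
$$\mathcal A=L^\infty(Z)\mathbin{\bar\otimes}L^\infty(C)^\Lambda. \tag{1}$$
The inclusion $\supseteq$ holds because $T_0^f$ is the identity.

For the converse, view $h\in\mathcal A$ as a function $\mathbb T^2\to L^2(Z\times C)$. Let $U_a,U_b$ be the unitaries on $L^2(Z\times C)$ given by composing with $a,b$ in the $C$-coordinate only. Then $h(s,t)=U_bh(s,t+2s)$. The Fourier coefficients of $h$ in the variable $t$ therefore satisfy
$$h_k(s)=e^{4\pi iks}\,U_bh_k(s).$$
A unitary on a separable Hilbert space has only countably many eigenvalues. So for $k\ne0$ we have $h_k(s)=0$ for almost every $s$. That is, $h$ does not depend on $t$.

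On $\mathbb T\times J_0$ we have $h(s,t)=U_ah(s+2t,t)$, and the same argument shows that $h$ does not depend on $s$ there. Hence $h$ is a constant vector, fixed by $U_a$ and $U_b$. This proves (1).

It follows from (1) that, for $h\in\mathcal A$,
$$h\circ a=h\circ(T_n^f\times\mathrm{id})\quad\text{on }\{t\in J_n\}. \tag{2}$$

(a) An invariant function lies in $\mathcal A$, and by (2) it is invariant under every $T_n^f\times\mathrm{id}$. By ergodicity on $Z$, it does not depend on $z$.

(b) Write $L^\infty(C)^\Lambda=L^\infty(\bar C)$, and define $\mathcal A'$ and $\bar C'$ from $W_g\times C'$ in the same way. The definition of $\mathcal A$ mentions only the action and the coordinate $t$. So the given conjugacy identifies $\mathcal A$ with $\mathcal A'$, and by (1) it induces an isomorphism $Z\times\bar C\to Z\times\bar C'$. By (2), this isomorphism intertwines $T_n^f\times\mathrm{id}$ with $T_n^g\times\mathrm{id}$ for every $n$.

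All ergodic components of these two systems are copies of $(Z,(T_n^f)_n)$ and $(Z,(T_n^g)_n)$ respectively. By uniqueness of the ergodic decomposition, these are conjugate. Lemma 1 gives $f\sim g$. ∎

## 3. A measurable free subgroup

The *Bernoulli extension* $\tilde R$ of $R$ lives on
$$\tilde X=\{(x,\omega):x\in X,\ \omega\in[0,1]^{[x]_R}\}.$$
Under its measure $\tilde\mu$, the point $x$ has law $\mu$ and the labels $\omega(y)$ are independent and uniform. We put $(x,\omega)\,\tilde R\,(x',\omega')$ if $x\,R\,x'$ and $\omega=\omega'$.

For any extension $V$ of $R$, the fibre product $\tilde X\times_XV$ is the Bernoulli extension of $V$. So if $R$ has infinite classes, then $\tilde R$ is a weakly mixing extension, by (F2).

**Lemma 3.** *If $R$ is ergodic and nonamenable, then $\Lambda$ has a free pmp action on $\tilde X$ whose orbits are contained in $\tilde R$-classes.*

We do not claim that this action is ergodic.

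*Proof.* Symmetrize the average given by (F1). This gives a symmetric Markov kernel $P(x,y)$ on the classes of $R$, of norm at most $1/100$ on $L^2(R)$. Testing on the indicator function of the diagonal gives
$$\int P^n(x,x)\,d\mu(x)\le100^{-n}.$$

Using its label $\omega(y)$, let each point $y$ of a class send out two red arrows and two blue arrows, to four independent targets with law $P(y,\cdot)$. This defines a Borel multigraph on $\tilde X$ with edges inside $\tilde R$-classes. Call a vertex *bad* if it lies on a cycle of the underlying undirected multigraph. Loops and double edges count as cycles.

A possible cycle of length $n$ through $x$ is specified by its vertices $x=x_0,x_1,\dots,x_n=x$ and by the arrow used at each step. At step $j$ there are at most eight choices of arrow: four from $x_{j-1}$ and four from $x_j$. The $n$ arrows are distinct, hence independent. Since $P$ is symmetric, the cycle is present with probability $\prod_jP(x_{j-1},x_j)$. Therefore
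$$\tilde\mu(\text{bad})\le\sum_{n\ge1}8^n\int P^n(x,x)\,d\mu(x)\le\frac{8}{92}<\frac18 .$$

Delete all arrows sent out by bad vertices. What remains is a forest. A finite component of its red subforest has fewer edges than vertices, and each of its good vertices sends out two of these edges. So more than half of its vertices are bad. By invariance of $\tilde\mu$, the union of the finite red components has measure at most $2\tilde\mu(\text{bad})<1/4$. The same holds for blue.

We can thus choose a set $D$ of measure $1/2$ all of whose points have infinite red and blue components. By recurrence, the relations "same red component" and "same blue component" still have infinite classes when restricted to $D$. By (F2), their full groups contain aperiodic transformations of $D$. Let $a$ act by the red one and $b$ by the blue one.

A nonzero power of $a$ moves each point along a nontrivial red geodesic of the forest, and a nonzero power of $b$ moves it along a blue one. A nontrivial reduced word therefore moves each point along a nontrivial path without backtracking. In a forest such a path is not closed, so $\Lambda$ acts freely on $D$.

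Since $\tilde R$ is ergodic, some element of $[\tilde R]$ maps $D$ onto $\tilde X\setminus D$. Use it to copy the action to $\tilde X\setminus D$. ∎

## 4. The extensions

A weakly mixing extension of $\tilde R$ is a weakly mixing extension of $R$, and an isomorphism over $\tilde R$ is an isomorphism over $R$. A Borel enumeration of the $R$-classes identifies $\tilde X$ with $X\times[0,1]^{\mathbb N}$, so Borel families over $\tilde R$ are Borel families over $R$. It therefore suffices to prove Theorem B for $\tilde R$. **In §§4–5 we may thus assume that $\Lambda$ acts freely on $X$, with orbits inside $R$-classes.**

Following Epstein [Ep], put
$$Y_f=\{(x,w):x\in X,\ \ w\colon[x]_R\to W_f\text{ is }\Lambda\text{-equivariant}\},$$
and let $(x,w)\,S_f\,(x',w')$ if $x\,R\,x'$ and $w=w'$. Give $x$ the law $\mu$. Given $x$, choose one point in each $\Lambda$-orbit in $[x]_R$, and let the values of $w$ at these points be independent, each with the law of $W_f$. Since $\Lambda$ preserves that law, the resulting law of $w$ depends only on the class $[x]_R$. Hence $S_f$ is a pmp extension of $R$.

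**The family is Borel.** Enumerate a countable group $\{\gamma_0=1,\gamma_1,\dots\}$ generating $R$. Let $r_0(x)=x,r_1(x),\dots$ be those terms of the sequence $(\gamma_ix)_i$ that are not in the $\Lambda$-orbit of an earlier term. By ergodicity, their number is a constant $m\le\infty$. The coordinates $w_k=w(r_k(x))$ identify $Y_f$ with the fixed probability space $X\times(\mathbb T^2\times Z)^m$.

Moving from $x$ to $x'$ replaces $(w_k)_k$ by $(\lambda_kw_{j_k})_k$, where $r_k(x')=\lambda_kr_{j_k}(x)$. Here $\lambda_k$ and $j_k$ are Borel functions of $(x,x')$, and the action of $\Lambda$ on $W_f$ is jointly Borel in $f$ and the point. So $(S_f)$ is a Borel family. The invariant null sets discarded so far do not depend on $f$; over them we may let the new coordinates stay fixed.

**Proof of Theorem B(i).** If $f\sim g$, Lemma 1 gives a conjugacy $W_f\to W_g$. Composing $w$ with it gives an isomorphism $S_f\to S_g$ over $R$. ∎

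The action of $\Lambda$ lifts to $Y_f$ by $\lambda(x,w)=(\lambda x,w)$. Let $C_f$ be the quotient $\Lambda$-space consisting of the pairs $(x,w|_{[x]_R\setminus\Lambda x})$. Splitting off the value $w(x)$ gives an isomorphism of pmp $\Lambda$-spaces
$$Y_f\cong W_f\times C_f. \tag{3}$$
Let $p_f\colon Y_f\to\mathbb T^2$ be the torus coordinate of $w(x)$. This map is $\Lambda$-equivariant.

**Lemma 4.** *The map $p_f$ is injective on almost every $S_f$-class, and $S_f$ is a weakly mixing extension of $R$.*

*Proof.* Let $v_k$ be the torus coordinate of $w_k$. The points of the class of $(x,w)$ are the $(\lambda r_k(x),w)$, and $p_f$ sends them to $\lambda v_k$. The $v_k$ are independent and uniform, and each $\lambda\ne1$ fixes only a null subset of $\mathbb T^2$. So these values are almost surely distinct.

Let $h$ be a bounded $S_f$-invariant Borel function. It is $\Lambda$-invariant. By (3) and Lemma 2(a), for almost every $x$ the function $h(x,\cdot)$ does not depend on $w|_{\Lambda x}$, up to a null set. But $h(x,\cdot)=h(x',\cdot)$ for all $x'\in[x]_R$. So, for almost every $x$, the function $h(x,\cdot)$ does not depend on any single one of the independent coordinates $w_k$. It is therefore almost surely constant. Thus $h$ is an $R$-invariant function of $x$, and $S_f$ is ergodic.

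Finally, let $V$ be an ergodic extension of $R$. Then $Y_f\times_XV$ is the result of the same construction applied to $V$ with its lifted $\Lambda$-action. By the previous paragraph it is ergodic. ∎

## 5. Proof of Theorem B(ii)

The separability argument gives a conjugacy that preserves the torus coordinate, which is exactly what Lemma 2(b) requires.

Identify $\mathbb Z^2$ with the character group of $\mathbb T^2$, and let $H=\mathbb Z^2\rtimes\Lambda$ for the dual action. Take $F$ and $\delta$ from (F3), with $1\in F$. Define a homomorphism $u_f$ from $H$ to the unitary group of the $\mathrm{II}_1$ factor $M_f=L(S_f)$. It sends a character $\chi$ to $\chi\circ p_f$, and it sends $\lambda\in\Lambda$ to the canonical unitary of its lift. Then
$$u_f(\mathbb Z^2)'\cap M_f=L^\infty(Y_f). \tag{4}$$
Indeed, an element of $M_f$ is determined by its kernel, which is a function on $S_f$. If the element commutes with every $\chi\circ p_f$, its kernel is supported on $\{(y,y'):p_f(y)=p_f(y')\}$. By Lemma 4, this is the diagonal.

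**Step 1: an intertwiner.** Let $\mathcal F$ be as in (ii). There is a single $\mathrm{II}_\infty$ factor $N$ with separable predual such that each $M_f$, $f\in\mathcal F$, can be identified with a corner $e_fNe_f$. Here $e_f=u_f(1)$ is a nonzero projection of finite trace.

The tuples $(u_f(\gamma))_{\gamma\in F}$ form an uncountable family in the separable space $L^2(N)^F$. So there is $f\in\mathcal F$ such that
$$\varepsilon=\max_{\gamma\in F}\|u_f(\gamma)-u_g(\gamma)\|_2$$
can be made arbitrarily small by choosing $g\in\mathcal F\setminus\{f\}$.

Let $H$ act unitarily on $e_fL^2(N)e_g$ by $\gamma\xi=u_f(\gamma)\,\xi\,u_g(\gamma)^*$. The vector $\xi=e_fe_g$ satisfies $\|\xi\|_2\ge\|e_f\|_2-\varepsilon$ and
$$\|\gamma\xi-\xi\|_2=\|e_f(u_f(\gamma)-u_g(\gamma))e_g\|_2\le\varepsilon\qquad(\gamma\in F).$$
For small $\varepsilon$, (F3) gives a nonzero $\mathbb Z^2$-invariant vector. The partial isometry $v\in e_fNe_g$ in its polar decomposition is nonzero and satisfies
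$$u_f(\chi)\,v=v\,u_g(\chi)\qquad(\chi\in\mathbb Z^2). \tag{5}$$

**Step 2: a partial orbit equivalence.** By (4) and (5), $vv^*=1_D$ and $v^*v=1_{D'}$ for non-null sets $D\subseteq Y_f$ and $D'\subseteq Y_g$. Conjugation by $v$ is an isomorphism
$$L(S_g|_{D'})=1_{D'}M_g1_{D'}\longrightarrow 1_DM_f1_D=L(S_f|_D)$$
that sends $(\chi\circ p_g)1_{D'}$ to $(\chi\circ p_f)1_D$. Taking relative commutants and using (4), we see that it maps $L^\infty(D')$ onto $L^\infty(D)$.

By (F4), it acts there through an isomorphism $\theta\colon D\to D'$ of $S_f|_D$ onto $S_g|_{D'}$. We have $p_g\circ\theta=p_f$. By uniqueness of the trace, $\theta$ scales the measure by a constant.

**Step 3: a conjugacy.** Suppose that $y$ and $\lambda y$ both lie in $D$. The points $\theta(\lambda y)$ and $\lambda\theta(y)$ are in the same $S_g$-class, and $p_g$ sends both to $\lambda p_f(y)$. By Lemma 4 they are equal. The same argument applies to $\theta^{-1}$. So the formula $\theta(\lambda y)=\lambda\theta(y)$ extends $\theta$ to an equivariant bijection $\Lambda D\to\Lambda D'$. The extension still scales the measure by a constant and preserves the torus coordinate.

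By (3) and Lemma 2(a), we have $\Lambda D=W_f\times C$ and $\Lambda D'=W_g\times C'$ for invariant non-null sets $C\subseteq C_f$ and $C'\subseteq C_g$. Normalize the measures on $C$ and $C'$. Lemma 2(b) now gives $f\sim g$. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem A

**Lemma 5.** *Let $E$ be an equivalence relation on $\mathbb N^{\mathbb N}$ each of whose classes is a union of countably many $\sim$-classes. Then $E$ is not Borel.*

*Proof.* Let $\tau_0,\tau_1$ be rooted trees on $\mathbb N$, and let $\alpha\in\{0,1\}^{\mathbb N}$. Define a self-map $f_\alpha$ of $\mathbb N\times\mathbb N\cong\mathbb N$ as follows. On $\{n\}\times\mathbb N$ it consists of a cycle of length $n+1$ and a copy of $\tau_{\alpha(n)}$ whose root is one point of the cycle. Every other vertex of the tree is mapped to its parent. This construction is Borel in $(\tau_0,\tau_1,\alpha)$.

If $\tau_0\cong\tau_1$, then all the $f_\alpha$ are $\sim$-equivalent. If $\tau_0\not\cong\tau_1$, then they are pairwise inequivalent, because a conjugacy preserves cycle lengths. In that case each $E$-class contains $f_\alpha$ for only countably many $\alpha$. Hence, for the coin-tossing measure $\kappa$,
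$$(\kappa\times\kappa)\{(\alpha,\beta):f_\alpha\,E\,f_\beta\}=\begin{cases}1&\text{if }\tau_0\cong\tau_1,\\0&\text{otherwise.}\end{cases}$$
If $E$ were Borel, the left side would be a Borel function of $(\tau_0,\tau_1)$. This contradicts (F5). ∎

**Proof of (1).** Each listed relation lies between isomorphism over $R$ and stable von Neumann equivalence. By Theorem B, its pullback under the Borel map $f\mapsto S_f$ satisfies the hypothesis of Lemma 5. So it is not Borel. ∎

**Proof of (2).** Let $\Gamma$ be the group, and let $R$ be the orbit relation of the Bernoulli shift on $X=[0,1]^\Gamma$. This action is free and weakly mixing, and $R$ is nonamenable. The lift of $\Gamma$ to $Y_f$ is a free action that generates $S_f$ and depends on $f$ in a Borel way.

For every ergodic pmp $\Gamma$-space $V$, the product $X\times V$ is an ergodic extension of $R$. So $Y_f\times V=Y_f\times_X(X\times V)$ is ergodic, and the lifted action is weakly mixing. An isomorphism over $R$ conjugates the lifted actions, and the crossed product of the lifted action is $L(S_f)$. Lemma 5 applies as before. ∎

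**Proof of (3).** Let $G$ be the group. We use the following standard facts [KPV, Remark 1.1, Theorem 4.2, Proposition 4.3, Lemma 4.5].

- $G$ has a free ergodic pmp action.
- Every free pmp action $G\curvearrowright Q$ has a *cross section*. This is a Borel set $X\subseteq Q$ such that $GX$ is conull and $U\times X\to Q$ is injective for some identity neighbourhood $U$.
- The orbit relation restricted to $X$ is a countable relation $R$. It preserves the unique probability measure $\mu$ for which $U\times X\to UX$ carries $\mathrm{Haar}\times\mu$ to a multiple of the given measure.
- $R$ is ergodic if and only if the action is. In that case $R$ is amenable if and only if $G$ is, and $L^\infty(Q)\rtimes G$ is stably isomorphic to $L(R)$.

As for countable groups, each of the five relations lies between conjugacy and stable isomorphism of the crossed products (see [FHM]).

Fix a free ergodic action $G\curvearrowright Q$ with cross section $X$, and assume $Q=GX$. Apply Theorem B to $R$. Write the extension $S_f$ on $X\times\Omega$ as
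$$(x,\omega)\ S_f\ (x',c_f(x',x)\omega),$$
where $c_f$ is a cocycle with values in the measure-preserving transformations of $\Omega$. Choose a Borel map $r\colon Q\to X$ with $r(q)\in Gq$, and with $r(ux)=x$ for $u\in U$ and $x\in X$. As in [BHI, Proposition 8.3], let $G$ act on $Q\times\Omega$ by
$$\gamma(q,\omega)=\bigl(\gamma q,\ c_f(r(\gamma q),r(q))\,\omega\bigr).$$

This action is free and pmp. It is jointly Borel in $(f,\gamma,q,\omega)$, so it defines a Borel map from $\mathbb N^{\mathbb N}$ to the space of actions of $G$. The set $X\times\Omega$ is a cross section for it, with relation $S_f$ and with the product measure. So the action is ergodic, and its crossed product is stably isomorphic to $L(S_f)$.

An isomorphism $(x,\omega)\mapsto(x,\theta_x\omega)$ over $R$ induces the conjugacy $(q,\omega)\mapsto(q,\theta_{r(q)}\omega)$. Theorem B and Lemma 5 now apply as in (1). ∎
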